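\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Restrictions of trigonometric solutions of WDVV equations]{A short proof of the restriction theorem for trigonometric solutions of WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alkadhem and Feigin proved that a trigonometric solution of WDVV equations defined by a configuration of covectors induces solutions of the same form on intersections of the corresponding hyperplanes. We give a short self-contained proof of this theorem, based on one residue of the associativity identity. We also prove in a few lines their theorem that the trigonometric $\vee$-conditions are inherited by non-isotropic subsystems.
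\end{abstract}

\maketitle

\section{Introduction}

The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations say that the third derivatives of a function $\mathcal F$, with one index raised by a flat metric, are the structure constants of associative algebras. They are the basic equations of Dubrovin's theory of Frobenius manifolds~\cite{D96}.

Many explicit solutions are built from a finite collection $\cA$ of covectors on a vector space $V$. The rational ones have the form
\begin{equation}\label{rat}
\mathcal F=\sum_{\alpha\in\cA}\alpha(x)^2\log\alpha(x),\qquad x\in V.
\end{equation}
Veselov described the admissible collections by conditions of linear algebra and named them $\vee$-systems \cite{V99}. Root systems are examples, and they give the almost dual prepotentials of Coxeter orbit spaces \cite{D04}. Feigin and Veselov showed that solutions \eqref{rat} restrict to intersections of the hyperplanes $\alpha(x)=0$ \cite{FV07}, and that non-isotropic subsystems of $\vee$-systems are $\vee$-systems \cite{FV08}. Related restriction results are due to Strachan for natural submanifolds \cite{S04}, and to Couwenberg, Heckman and Looijenga for Dunkl systems \cite{CHL}.

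The trigonometric solutions involve one more variable $y$ and a cubic polynomial $Q$:
\begin{equation}\label{trig}
\mathcal F=Q(x,y)+\sum_{\alpha\in\cA}c_\alpha f(\alpha(x)),\qquad f'''(z)=\cot z .
\end{equation}
They occur in Seiberg--Witten theory \cite{MMM} and in quantum cohomology \cite{BG}. Martini and Hoevenaars constructed them for root systems \cite{MH}, and Feigin introduced trigonometric $\vee$-systems to treat general configurations \cite{F09}.

Alkadhem and Feigin proved the restriction theorem for solutions \eqref{trig}, and used it to produce multi-parameter families of solutions \cite[Theorem 4.4]{AF21}. They also proved the subsystem theorem for trigonometric $\vee$-systems \cite[Theorem 3.7]{AF21}. Analogous results are known for commutativity equations \cite{AAF,AF22} and for oriented associativity equations \cite{AF26}.

The proof of the restriction theorem in \cite{AF21} follows \cite{FV07}. It starts from an expansion of the WDVV equations as a tensor-valued sum over pairs of covectors, taken from \cite{F09}. The poles of this sum give an identity on each hyperplane. The product on an intersection of hyperplanes is defined as a limit of products of local vector fields, shown to be tangent by means of that identity, and matched with the restricted prepotential by orthogonal projection.

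In this paper we give a shorter proof under the same hypotheses. We keep the idea of Feigin and Veselov that a pole along a hyperplane forces the hyperplane to be closed under multiplication, but we do not expand the equations. Instead we note that if $u,v$ are constant vectors parallel to the hyperplane $\alpha(x)=0$, then the right-hand side of the identity
\[
a*(u*v)=u*(v*a)
\]
has no pole along it, while the residue of the left-hand side is a non-zero multiple of $\alpha(u*v)$. The restricted WDVV equations then hold because commuting operators still commute on an invariant subspace. Sums over pairs, extensions of vector fields and projections are not needed.

In section \ref{sec.wdvv} we fix notation and recall the multiplication defined by a prepotential. In section \ref{sec.restr} we prove the restriction theorem. In section \ref{sec.sub} we prove the subsystem theorem without the eigenspace decomposition and case analysis used in \cite{FV08,AF21}. The proofs do not rely on any of the results cited above.

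\section{Trigonometric prepotentials and WDVV equations}\label{sec.wdvv}

Let $V$ be a complex vector space of dimension $N$. Let $\cA$ be a finite collection of non-zero covectors on $V$, possibly with repetitions, and with multiplicities $c_\alpha\in\CC$. In \cite{AF21} the collection is required to lie in a lattice, but we will not use this. We assume that the form
\[
G_\cA(u,v)=\sum_{\alpha\in\cA}c_\alpha\alpha(u)\alpha(v),\qquad u,v\in V,
\]
is non-degenerate, and for $\alpha\in V^*$ we define $\alpha^\vee\in V$ by $G_\cA(\alpha^\vee,\cdot)=\alpha$.

Let $U=\CC E$ be a line with coordinate $y$, and extend covectors from $V$ to $V\oplus U$ by $\alpha(E)=0$. Fix $\lambda\in\CC\setminus\{0\}$ and consider the prepotential
\begin{equation}\label{F}
F(x,y)=\frac13y^3+\sum_{\alpha\in\cA}c_\alpha\alpha(x)^2y+\lambda\sum_{\alpha\in\cA}c_\alpha f(\alpha(x)),\qquad f'''(z)=\cot z.
\end{equation}
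Its third derivatives are single-valued meromorphic functions of $x\in V$. Take linear coordinates $x_1,\dots,x_N$ on $V$, put $x_{N+1}=y$, and let $F_i$ be the Hessian matrix of $\partial F/\partial x_i$. The WDVV equations are
\begin{equation}\label{WDVV}
F_iF_{N+1}^{-1}F_j=F_jF_{N+1}^{-1}F_i,\qquad i,j=1,\dots,N.
\end{equation}

The matrix $F_{N+1}$ defines a constant non-degenerate symmetric form $\eta$ on $V\oplus U$, with
\[
\eta|_V=2G_\cA,\qquad \eta(V,E)=0,\qquad \eta(E,E)=2.
\]
For $a,b\in V\oplus U$ define the product $a*b=L_ab$, which depends on $x$, by
\begin{equation}\label{def}
\eta(a*b,w)=\partial_a\partial_b\partial_wF\qquad\text{for all }w\in V\oplus U.
\end{equation}
This product is commutative with identity $E$. Since $\eta(\alpha^\vee,\cdot)=2\alpha$, we have
\begin{equation}\label{prod}
L_ab=a\circ b+\frac\lambda2\sum_{\beta\in\cA}c_\beta\,\beta(a)\beta(b)\cot\beta(x)\,\beta^\vee .
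\end{equation}
Here the bilinear operation $\circ$ comes from the polynomial part of \eqref{F} and does not depend on $x$. For $a,b\in V$ it is given by $a\circ b=G_\cA(a,b)E$.

We will use the following well-known form of the equations (cf.\ \cite{D96}).

\begin{lemma}\label{comm}
Equations \eqref{WDVV} hold if and only if the operators $L_a$, $a\in V\oplus U$, commute with each other. This is equivalent to the associativity of the product $*$.
\end{lemma}

\begin{proof}
Multiplication by the $i$-th basis vector has the matrix $F_{N+1}^{-1}F_i$, which is the identity for $i=N+1$. This gives the first claim. As $*$ is commutative, the relation $L_aL_bw=L_bL_aw$ reads $a*(w*b)=(a*w)*b$, which gives the second.
\end{proof}

\section{Restriction to intersections of hyperplanes}\label{sec.restr}

A \emph{subsystem} of $\cA$ is a collection $\cB=\cA\cap W$, where $W\subset V^*$ is a linear subspace. We always take $W$ to be the span of $\cB$. Put
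\[
\Pi_\alpha=\{x\in V\colon\alpha(x)=0\},\qquad W_\cB=\bigcap_{\alpha\in\cB}\Pi_\alpha,
\]
and
\[
\Omega=\{x\in V\colon \sin\beta(x)\ne0\ \text{ for all }\beta\in\cA\setminus\cB\}.
\]
No covector of $\cA\setminus\cB$ vanishes identically on $W_\cB$, so $W_\cB\cap\Omega$ is open and dense in $W_\cB$.

If $u\in W_\cB\oplus U$, then the terms with $\beta\in\cB$ are absent from formula \eqref{prod} for $L_u$. Thus
\begin{equation}\label{hol}
L_u\ \text{ is holomorphic on }\Omega\ \text{ for every }u\in W_\cB\oplus U.
\end{equation}

For $\alpha\in\cA$ let $\delta_\alpha$ consist of the covectors $\gamma=k_\gamma\alpha$ in $\cA$ that are proportional to $\alpha$, and let
\[
C_\alpha=\sum_{\gamma\in\delta_\alpha}c_\gamma k_\gamma^2 .
\]
The constants $C_{\delta_\alpha}^{\alpha_0}$, $\alpha_0\in\delta_\alpha$, of \cite{AF21} differ from $C_\alpha$ by non-zero factors. The next lemma is the main step.

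\begin{lemma}\label{key}
Suppose that $F$ satisfies equations \eqref{WDVV}, and let $\alpha\in\cB$ be such that $C_\alpha\neq0$. Then $\alpha(u*v)=0$ on $\Pi_\alpha\cap\Omega$ for all $u,v\in W_\cB\oplus U$.
\end{lemma}

\begin{proof}
Choose $a\in V$ with $\alpha(a)=1$. By Lemma \ref{comm} and the equality $L_av=L_va$ we have
\begin{equation}\label{assoc}
L_a(u*v)=L_uL_va .
\end{equation}
Let $p\in\Pi_\alpha$ satisfy $\sin\beta(p)\neq0$ for all $\beta\in\cA\setminus\delta_\alpha$. Then $p\in\Omega$, so both $u*v$ and $L_uL_va$ are holomorphic at $p$ by \eqref{hol}.

Multiply \eqref{assoc} by $\alpha(x)$ and let $x\to p$. The right-hand side tends to zero. In formula \eqref{prod} for the left-hand side only the terms with $\gamma\in\delta_\alpha$ survive, and $\alpha(x)\cot\gamma(x)\to k_\gamma^{-1}$ for them. Hence at $p$ we get
\begin{equation}\label{res}
0=\frac\lambda2\sum_{\gamma\in\delta_\alpha}c_\gamma k_\gamma^{-1}\gamma(a)\,\gamma(u*v)\,\gamma^\vee=\frac\lambda2\,C_\alpha\,\alpha(u*v)\,\alpha^\vee,
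\end{equation}
that is, $\alpha(u*v)=0$. Such points $p$ are dense in $\Pi_\alpha$, and $u*v$ is continuous on $\Omega$.
\end{proof}

Write $\overline\alpha=\alpha|_{W_\cB}$. As in \cite[section 4]{AF21}, we assume that $G_\cA|_{W_\cB}$ is non-degenerate, since otherwise the inverse matrix in the restricted WDVV equations does not exist. Let $\overline\alpha^{\,\vee}\in W_\cB$ be the vector dual to $\overline\alpha$ with respect to this form. We can now prove the restriction theorem.

\begin{theorem}[{\cite[Theorem 4.4]{AF21}}]\label{main}
Suppose that prepotential \eqref{F} satisfies equations \eqref{WDVV}. Let $\cB=\cA\cap W$ be a subsystem such that $G_\cA|_{W_\cB}$ is non-degenerate, and let $S\subset\cB$ be a basis of $W$ with $C_\alpha\ne0$ for all $\alpha\in S$. Then
\[
F_\cB(\xi,y)=\frac13y^3+\sum_{\alpha\in\cA\setminus\cB}c_\alpha\overline\alpha(\xi)^2y+\lambda\sum_{\alpha\in\cA\setminus\cB}c_\alpha f(\overline\alpha(\xi)),\qquad \xi\in W_\cB,
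\]
satisfies the WDVV equations on $W_\cB\oplus U$, that is, equations \eqref{WDVV} with $\dim W_\cB$ in place of $N$. Its associative product has identity $E$ and is given for $u,v\in W_\cB$ by
\begin{equation}\label{prodB}
u*v=\sum_{\alpha\in\cA\setminus\cB}c_\alpha\overline\alpha(u)\overline\alpha(v)\Big(\frac\lambda2\cot\overline\alpha(\xi)\,\overline\alpha^{\,\vee}+E\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $Z=W_\cB\oplus U$ and let $\xi\in W_\cB\cap\Omega$. By \eqref{hol} the operators $L_u$, $u\in Z$, are defined at $\xi$, and they commute there by Lemma \ref{comm} and continuity. By Lemma \ref{key} they preserve $Z$, because $Z$ is the common kernel of the covectors from $S$.

It remains to see that the commuting operators $L_u|_Z$ are the multiplication operators of $F_\cB$. The function $F_\cB$ is the prepotential \eqref{F} of the collection $(\overline\alpha)_{\alpha\in\cA\setminus\cB}$, whose bilinear form is $G_\cA|_{W_\cB}$. So its metric is the non-degenerate form $\eta|_Z$. For $u,v,w\in Z$ the operator $\partial_u\partial_v\partial_w$ annihilates the terms of $F$ indexed by $\cB$, and the other terms restrict to $F_\cB$. Therefore \eqref{def} gives
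\[
\eta(L_uv,w)=\partial_u\partial_v\partial_wF_\cB
\]
at $\xi$, as required. Now Lemma \ref{comm}, applied to $F_\cB$, gives the WDVV equations, and \eqref{prodB} is formula \eqref{prod} written for $F_\cB$.
\end{proof}

\begin{remark}
The argument uses very little about $F$. Let $\eta$ be any constant non-degenerate metric on a vector space, and let $F=Q+\sum c_\alpha f(\alpha(x))$, where $Q$ is a cubic polynomial and $f'''$ is meromorphic on $\CC$ with a simple pole at $0$. Then \eqref{prod} holds with $f'''$ in place of $\cot$, and with the $\eta$-dual of $\beta$ in place of $\frac\lambda2\beta^\vee$. The conditions $\sin\beta(x)\neq0$ become the finiteness of $f'''(\beta(x))$, and \eqref{res} is multiplied by the residue of $f'''$ at $0$. So associativity passes to the common kernel of $\cB$, provided that $\eta$ is non-degenerate on it and $C_\alpha\ne0$ for $\alpha\in S$. The case $Q=0$ includes the restriction theorems for rational solutions \cite[Theorem 1]{FV07} and for commutativity equations \cite[Theorem 5.1]{AF22}.
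\end{remark}

\section{Trigonometric $\vee$-systems and their subsystems}\label{sec.sub}

Fix $\alpha\in\cA$. Call $\beta,\gamma\in\cA\setminus\delta_\alpha$ equivalent if $\beta+\gamma$ or $\beta-\gamma$ belongs to $\mathbb Z\alpha$. The equivalence classes are the \emph{$\alpha$-series}.

\begin{definition}[\cite{F09}]
The collection $\cA$ with multiplicities $c_\alpha$ is a trigonometric $\vee$-system if
\begin{equation}\label{vee}
\sum_{\beta\in\Gamma}c_\beta\,\beta(\alpha^\vee)\,\alpha\wedge\beta=0
\end{equation}
for every $\alpha\in\cA$ and every $\alpha$-series $\Gamma$.
\end{definition}

In \cite{AF21} the coefficient $\beta(\alpha^\vee)=G_\cA(\alpha^\vee,\beta^\vee)$ is written as $\alpha(\beta^\vee)$. In the form \eqref{vee} the condition visibly depends on $G_\cA$ only through the line spanned by $\alpha^\vee$. So it will be enough to check that this line does not change when we pass to a subsystem.

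Let $\cB=\cA\cap W$ be a subsystem, and put
\[
W^\vee=\{\gamma^\vee\colon\gamma\in W\},\qquad G_\cB(u,v)=\sum_{\beta\in\cB}c_\beta\beta(u)\beta(v),\quad u,v\in V.
\]
The subsystem is \emph{non-isotropic} if $G_\cB|_{W^\vee}$ is non-degenerate. In this case the restrictions of the covectors from $\cB$ span $(W^\vee)^*$, so the restriction map $W\to(W^\vee)^*$ is an isomorphism. We use it to regard $\cB$ as a collection of covectors on $W^\vee$.

\begin{theorem}[{\cite[Theorem 3.7]{AF21}}]
If $\cA$ is a trigonometric $\vee$-system, then so is each of its non-isotropic subsystems $\cB$.
\end{theorem}

\begin{proof}
Let $\alpha\in\cB$. An $\alpha$-series of $\cA$ that meets $W$ is contained in $W$, so the $\alpha$-series of $\cB$ are $\alpha$-series of $\cA$. Following \cite{FV08,AF21}, add up relations \eqref{vee} over these series. Since $\alpha\wedge\gamma=0$ for $\gamma\in\delta_\alpha$, the result is $\alpha\wedge G_\cB(\alpha^\vee,\cdot)=0$. Hence
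\[
G_\cB(\alpha^\vee,\cdot)=\mu\alpha
\]
for some $\mu\in\CC$. We have $\mu\ne0$, because $\alpha^\vee$ is a non-zero vector of $W^\vee$ and $\cB$ is non-isotropic. Thus the vector dual to $\alpha$ with respect to $G_\cB|_{W^\vee}$ is $\mu^{-1}\alpha^\vee$. The condition \eqref{vee} for an $\alpha$-series in $\cB$ is therefore the same condition in $\cA$ divided by $\mu$.
\end{proof}

\begin{remark}
If $\cA$ is a trigonometric $\vee$-system, then the assumption $C_\alpha\ne0$ can be omitted from Theorem \ref{main}. It was used only in Lemma \ref{key}, whose conclusion can then be checked directly. Let $\alpha\in\cB$ and $x\in\Pi_\alpha\cap\Omega$. Since $E$ is the identity, we may take $u,v\in W_\cB$, and then
\[
\alpha(u*v)=\frac\lambda2\sum_{\beta\in\cA\setminus\cB}c_\beta\,\beta(\alpha^\vee)\,\beta(u)\beta(v)\cot\beta(x).
\]
The collection $\cA\setminus\cB$ is a union of $\alpha$-series. Within one series we have $\beta\in\varepsilon_\beta\beta_0+\mathbb Z\alpha$ for a fixed $\beta_0$ and signs $\varepsilon_\beta=\pm1$. This series contributes a multiple of $\sum c_\beta\beta(\alpha^\vee)\varepsilon_\beta$, which is zero by \eqref{vee}.
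\end{remark}

\begin{thebibliography}{99}

\bibitem{AAF} M. Alkadhem, G. Antoniou, M. Feigin, \emph{Solutions of $BC_n$ type of WDVV equations}, arXiv:2002.02900.

\bibitem{AF21} M. Alkadhem, M. Feigin, \emph{Trigonometric $\vee$-systems and solutions of WDVV equations}, J. Phys. A \textbf{54} (2021), 024002; arXiv:2009.11682. Statement numbers refer to the arXiv text.

\bibitem{AF22} M. Alkadhem, M. Feigin, \emph{Commutativity equations and their trigonometric solutions}, arXiv:2210.03111.

\bibitem{AF26} M. Alkadhem, M. Feigin, \emph{Oriented $\vee$-systems}, arXiv:2611.08326.

\bibitem{BG} J. Bryan, A. Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory \textbf{2} (2008), 369--390.

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005), 69--161.

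\bibitem{D96} B. Dubrovin, \emph{Geometry of 2D topological field theories}, in: Integrable systems and quantum groups, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

\bibitem{D04} B. Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2 \textbf{212} (2004), 75--132.

\bibitem{F09} M. V. Feigin, \emph{Trigonometric solutions of WDVV equations and generalized Calogero--Moser--Sutherland systems}, SIGMA \textbf{5} (2009), 088.

\bibitem{FV07} M. V. Feigin, A. P. Veselov, \emph{Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. \textbf{212} (2007), 143--162; arXiv:math-ph/0512095.

\bibitem{FV08} M. V. Feigin, A. P. Veselov, \emph{On the geometry of $\vee$-systems}, Amer. Math. Soc. Transl. Ser. 2 \textbf{224} (2008), 111--123; arXiv:0710.5729.

\bibitem{MMM} A. Marshakov, A. Mironov, A. Morozov, \emph{More evidence for the WDVV equations in $N=2$ SUSY Yang--Mills theories}, Internat. J. Modern Phys. A \textbf{15} (2000), 1157--1206.

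\bibitem{MH} R. Martini, L. K. Hoevenaars, \emph{Trigonometric solutions of the WDVV equations from root systems}, Lett. Math. Phys. \textbf{65} (2003), 15--18.

\bibitem{S04} I. A. B. Strachan, \emph{Frobenius manifolds: natural submanifolds and induced bi-Hamiltonian structures}, Differential Geom. Appl. \textbf{20} (2004), 67--99.

\bibitem{V99} A. P. Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A \textbf{261} (1999), 297--302.

\end{thebibliography}

\end{document}
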